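\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[On weakly commutative operators]{On weakly commutative operators in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\sc Abstract. }
Two operators that commute with each other and with $H=-\partial_x\partial_y+u$ modulo $H$ are known to be algebraically dependent modulo $H$. We determine how far this extends to an arbitrary operator $H$ in $n$ variables and to symmetries that are Ore fractions. A relation among $n$ commuting symmetries can fail only if the equation $H\psi=0$ has a direct summand in which one variable is merely a parameter. For locally analytic coefficients the converse holds as well. In two variables we also give an exact criterion for differential symmetries. Finally, any $n+1$ commuting elements of the Ore skew field of operators in $n$ variables are algebraically dependent or, after a common conjugation, commute with a nonconstant function.
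\medskip
\end{quote}
}

\section{Introduction}

Two-dimensional Schr\"odinger operators integrable on one energy level \cite{DKN} come with operators that commute only on the solutions of $H\psi=0$. If $D$ is the ring of differential operators, this {\it weak commutativity} reads
\begin{equation}\label{weak}
[L_i,H]\in DH,\qquad [L_i,L_j]\in DH .
\end{equation}
Tsarev and Stepanenko \cite{TS} gave an algebraic proof of the following version of the Burchnall--Chaundy theorem \cite{BC}: for $H=-\partial_x\partial_y+u$, any $L_1,L_2$ as in (\ref{weak}) satisfy $Q(L_1,L_2)\in DH$ for some nonzero polynomial $Q$ with constant coefficients. They also asked whether commuting elements of the Ore skew field of ordinary differential operators are algebraically dependent over an arbitrary coefficient field. We treat both problems in any number of variables, with no restriction on the order, the symbol or the coefficients of $H$.

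Let $F$ be a field of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_n$, linearly independent over $F$. Let $C$ be its field of constants and $D=F[\partial_1,\dots,\partial_n]$. We assume that $F$ is algebraically closed; passing to the algebraic closure does not affect the existence of a relation with constant coefficients.

Let $n\ge2$ and let $H\in D$ have order $m>0$ and principal symbol $\sigma(H)$. After a constant linear change of the $\partial_i$, the coefficient of $\partial_n^m$ in $H$ is nonzero. Put
$$
\Lambda=F(\partial_1,\dots,\partial_{n-1})[\partial_n],\qquad M_H=D/DH\ \subset\ V_H=\Lambda/\Lambda H,
$$
where round brackets denote the Ore skew field. A {\it rational symmetry} of $H$ is an $L\in\Lambda$ with $[L,H]\in\Lambda H$; it is {\it differential} if $L\in D$. Commutativity and algebraic dependence of symmetries are always understood modulo $\Lambda H$, and dependence is over $C$. Since $D\cap\Lambda H=DH$, commuting differential symmetries are exactly the operators in (\ref{weak}).

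A nonconstant $f\in F$ is a {\it parameter} of an operator if it commutes with that operator. A $\Lambda$-module has the parameter $f$ if it is presented by a finite matrix of differential operators commuting with $f$. We write $E_f=\{e\in F: de\wedge df=0\}$ for the field of functions of $f$.

\begin{theorem}\label{th-main}
If $H$ has $n$ commuting, algebraically independent rational symmetries, then $V_H$ has a nonzero direct summand with a parameter. Conversely, a nonzero direct summand with a parameter $f$ gives commuting rational symmetries $L_e$, $e\in E_f$, and algebraically independent functions $e$ give algebraically independent symmetries.
\end{theorem}

For analytic coefficients, $E_f$ contains $e^{f},e^{f^2},\dots$ once the domain is shrunk. So the criterion is exact for the locally analytic coefficients considered in \cite{TS}. The number $n$ cannot be lowered, as $\partial_1,\dots,\partial_{n-1}$ show when $H$ has constant coefficients. The criterion can often be read off from $H$ itself.

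\begin{theorem}\label{th-cond}
Any $n$ commuting rational (in particular, differential) symmetries of $H$ are algebraically dependent in each of the following cases:
\begin{enumerate}
\item[(a)] no irreducible factor of $\sigma(H)$ is the symbol of an operator with a parameter;
\item[(b)] $V_H$ is indecomposable, for instance $\sigma(H)$ is irreducible, and $H$ has no parameter.
\end{enumerate}
\end{theorem}

Case (a) contains all Schr\"odinger operators in $n\ge3$ variables, with any metric, magnetic field and potential. In two variables we obtain an exact criterion for differential symmetries too. Its last sentence contains the theorem of \cite{TS}.

\begin{theorem}\label{th-two}
Let $n=2$. If $H$ has two commuting, algebraically independent differential symmetries, then $M_H$ has a nonzero direct summand $D/DG$, where $G$ has a parameter $f$. Conversely, such a summand gives differential symmetries $L_e$, $e\in E_f$, as in Theorem~\ref{th-main}. No such summand exists if $m\ge2$ and $\sigma(H)$ has no multiple factors.
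\end{theorem}

The {\it rank} of a subfield $E\subset F$ is the largest number of its elements with linearly independent differentials.

\begin{theorem}\label{th-ore}
Let $n\ge1$ and let $R_1,\dots,R_k\in F(\partial_1,\dots,\partial_n)$ commute. There are a subfield $E\supset C$ of $F$, of some rank $q$, and a nonzero $T\in F(\partial_1,\dots,\partial_n)$ such that the elements $TR_iT^{-1}$ commute with $E$ and generate a field of transcendence degree at most $n-q$ over $E$.

For $n=1$, and without assuming $F$ algebraically closed, two commuting elements of $F(\partial)$ are algebraically dependent over $C$ or simultaneously conjugate to elements of $F$.
\end{theorem}

The closest earlier results known to us are the following. Krichever \cite{Kr} proved algebraic dependence for $n+1$ commuting operators in $n$ variables under conditions on constant leading symbols; see also \cite{KOZ}. Kasman and Previato \cite{KP} studied the differential resultant of such operators and left open whether its coefficients are constant. For algebraic coefficients, the transcendence degree of subfields of Ore skew fields is bounded by the theorems of Resco, Small and Wadsworth \cite{RSW} (see \cite{Go}) and of Bavula \cite{Ba}. Casper, Horozov, Iliev and Yakimov \cite{CHIY} proved that two commuting fractional ordinary operators over $\mathbb C[[x]]$ are dependent if one of them is monic of nonzero order. This answers the main case of the question in \cite{TS}. For $n=1$, what Theorem~\ref{th-ore} adds to it is the description of all the remaining pairs. Factorization of $H$ in $\Lambda$ was studied by Tsarev \cite{Ts} in connection with the Laplace cascade.

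Section~\ref{s-pre} collects the algebraic tools. Section~\ref{s-ex} proves the converse statements and gives examples. In Section~\ref{s-basic} we prove a decomposition theorem for arbitrary linear systems with commuting symmetries and deduce Theorems~\ref{th-main}--\ref{th-ore} from it. The Conclusion lists what remains open.

\section{Ore skew fields and modules with commuting endomorphisms}\label{s-pre}

Put $\fg=F\partial_1+\dots+F\partial_n$. A {\it distribution} is an $F$-subspace $\fh\subset\fg$ closed under commutators. Let $D_\fh$ be the ring generated by $F$ and $\fh$. If $\theta_1,\dots,\theta_q$ is a basis of $\fg$ modulo $\fh$, the ordered monomials $\theta^\gamma$ form a basis of $D$ as a right $D_\fh$-module.

A subfield $E$ of rank $q$ is annihilated by a distribution $\fh_E$ of codimension $q$, and $E$ is central in $D_E:=D_{\fh_E}$. We write $D_f$ for $D_{E_f}$. If $\theta\in\fg$ and $\theta(f)=1$, then $D=D_f[\theta]$ is an Ore extension of the noetherian domain $D_f$, and $D_f$ is the centralizer of $f$. Thus a $\Lambda$-module has the parameter $f$ exactly when it is of the form $\Lambda\otimes_{D_f}W$ with $W$ finitely generated.

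A $D$-module with commuting endomorphisms $R_1,\dots,R_k$ is a module over $\cD=D[t_1,\dots,t_k]$, where $t_i$ acts as $R_i$. In particular it is a module over the commutative ring $F[t]$. For $T\in D$ and $g\in F[t]$, let $T(g)$ be the result of applying $T$ to the coefficients of $g$. Then $[\theta,g]=\theta(g)$ for $\theta\in\fg$.

Let $\cD_j$ be the filtration by total degree in $\partial$ and $t$. The associated graded ring is a polynomial ring over $F$ in $n+k$ variables. So a finitely generated $\cD$-module $\cM$ has a Hilbert polynomial, whose degree $\delta(\cM)$ is the {\it dimension} of $\cM$. If $\cM$ is finitely generated over $D$, this is its usual dimension over $D$. We call $\cM\neq0$ {\it pure} of dimension $d$ if all its nonzero submodules have dimension $d$. We use the standard estimates \cite[Appendix D]{HTT}
\begin{equation}\label{ext}
\Ext^i_\cD(\cM,\cD)=0\ \text{ for } i<n+k-\delta(\cM),\qquad
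\delta\bigl(\Ext^i_\cD(\cM,\cD)\bigr)\le n+k-i .
\end{equation}

Fix $d$ with $1\le d\le n$ and put $l=n+k-d$. Let $\cA$ be the category of finitely generated $\cD$-modules of dimension $\le d$ modulo those of dimension $<d$. Its objects have finite length, because multiplicity is additive. Put $\cM^\dagger=\Ext^l_\cD(\cM,\cD)$, regarded as a left module through the formal adjoint, which fixes $F[t]$.

By (\ref{ext}), on modules of dimension $\le d$ the functor $\dagger$ is left exact, it kills modules of dimension $<d$, and the higher $\Ext$ modules have dimension $<d$. Biduality in the derived category then gives a natural map $\cM\to\cM^{\dagger\dagger}$ whose kernel and cokernel have dimension $<d$. Thus $\dagger$ is an exact duality of $\cA$.

For $h\in F[t]$ the map $\ad h$ is locally nilpotent on $\cD$. Hence the elements of $\cM$ killed by a power of $h$ form a submodule, and the powers of $h$ form an Ore set. Since $\Ext$ commutes with Ore localization,
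\begin{equation}\label{tors}
\text{if $\cM$ is $h$-torsion, then so is $\cM^\dagger$.}
\end{equation}

Put $K_d=F(\partial_1,\dots,\partial_d)$ and $\Lambda_d=K_d[\partial_{d+1},\dots,\partial_n]$. This ring is the Ore localization of $D$ at the nonzero elements of $F[\partial_1,\dots,\partial_d]$, and $\Lambda_{n-1}=\Lambda$. The localization kills every module of dimension $<d$. The next lemma takes the place of estimates on denominators. Homological bounds of this kind go back to \cite{RSW}.

\begin{lemma}\label{l-lattice}
Let $V\ne0$ be a $\Lambda_d[t]$-module of finite dimension over $K_d$. Then $V=\Lambda_d\cM$ for a finitely generated $\cD$-submodule $\cM$ that is pure of dimension $d$.
\end{lemma}

\begin{proof}
The ring $\Lambda_d[t]$ is obtained from $K_d$ by adjoining $l$ commuting variables $y_s$, which act on $K_d$ by derivations. Form the Koszul complex of the commuting endomorphisms $a\otimes\psi\mapsto ay_s\otimes\psi-a\otimes y_s\psi$ of the free module $\Lambda_d[t]\otimes_{K_d}V$. Filter it by degree in $y$. The associated graded complex is the Koszul complex of the central variables $y_s$ on a free $K_d[y]$-module. Hence our complex is a free resolution of $V$, and its dual is a free resolution of $V'=\Ext^l(V,\Lambda_d[t])$. Dualizing again gives $V\cong\Ext^l(V',\Lambda_d[t])$.

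Choose a finitely generated right $\cD$-module $\cM'$ whose localization is $V'$. Then $\Ext^l_\cD(\cM',\cD)$ localizes to $V$, and it has dimension $\le d$ by (\ref{ext}). Let $\cM$ be its image in $V$. Every nonzero submodule of $\cM$ contains a free $F[\partial_1,\dots,\partial_d]$-module of rank one, so it has dimension $d$.
\end{proof}

\section{Simplest properties and examples of symmetries}\label{s-ex}

Right multiplication by a rational symmetry is an endomorphism of $V_H$, and all endomorphisms arise in this way. Differential symmetries correspond likewise to endomorphisms of $M_H$. The graded module of $M_H$ is $F[\xi]/(\sigma(H))$, so $M_H$ is pure of dimension $n-1$. It is also free of rank $m$ over $F[\partial_1,\dots,\partial_{n-1}]$.

Suppose that $\Lambda\otimes_{D_f}W$ is a nonzero direct summand of $V_H$. Since $E_f$ is central in $D_f$, the maps $1\otimes e$ define a faithful action of the field $E_f$ on this summand. Extending them by zero on a complement gives the symmetries $L_e$ of Theorem~\ref{th-main}. The same argument with $D$ in place of $\Lambda$ proves the converse in Theorem~\ref{th-two}.

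In the examples $X,Y,Z$ are the partial derivatives in $x,y,z$, the letters $e,e'$ denote functions of $x$, and $\equiv$ is congruence modulo $H$.

\medskip
{\bf Example 1.} Let $H=XY$, $\partial_1=X+Y$, $\partial_2=Y$ and $L_e=e\,\partial_1^{-1}X$. Then $HL_e=Xe\,\partial_1^{-1}H$ and
$$
L_eL_{e'}=e(1-\partial_1^{-1}Y)e'\partial_1^{-1}X\equiv L_{ee'} .
$$
Also $L_e\not\equiv0$ for $e\neq0$. So $e=x$ and $e=\exp x$ give independent commuting rational symmetries. Thus the theorem of \cite{TS} does not extend to rational symmetries when $u=0$.

\medskip
{\bf Example 2.} Let $G=XY+1$, $H=YG$ and $L_e=eG$. Then $HL_e=GeH$ and $L_eL_{e'}\equiv L_{ee'}$. This gives independent commuting differential symmetries, although $H$ has no parameter. So multiple factors must be excluded in the last sentence of Theorem~\ref{th-two}, and indecomposability is needed in Theorem~\ref{th-cond}(b).

\medskip
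{\bf Example 3.} Let $G=Y^2+ZX$, $H=ZG$ and $L_e=eG$. Now $HL_e=GeH$ and $L_eL_{e'}\equiv ee'Y^2G$. For a polynomial $Q$ with constant coefficients,
$$
G\,Q(L_{e_1},L_{e_2},L_{e_3})\equiv Q(e_1Y^2,e_2Y^2,e_3Y^2)\,G .
$$
So independent $e_i$ give independent commuting symmetries. Here $\sigma(H)$ has no multiple factors, so that condition does not suffice in three variables.

\section{Basic theorems}\label{s-basic}

\subsection{Orders of vanishing}

Let $P\subset F[t]$ be a prime ideal, $B=F[t]/P$, and $\Omega$ the fraction field of $B$. For $N\ge1$ let $F[t]_N$ be the space of polynomials of degree $\le N$, and $B_N$ its image in $B$.

Let $v_P(g)$ be the least order of an operator $T\in D$ with $T(g)\notin P$, or $\infty$ if there is none. By the Leibniz rule the set $\{v_P>j\}$ is an ideal, and $v_P(gh)\ge v_P(g)+v_P(h)$. Define
$$
\fk(P)=\{\kappa\in\Omega\otimes_F\fg:\ \kappa(g)=0\text{ in }\Omega\text{ for all }g\in P\},
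$$
$$
r(P)=n-\dim_\Omega\fk(P),\qquad w(P)=\dim B+r(P).
$$
For analytic coefficients the zero set of $P$ moves with the point $x$, and $w(P)$ is the dimension of the analytic set that it sweeps out.

We write $P\preceq P'$ if there is an integer $c\ge1$ such that, for all $N$,
\begin{equation}\label{prec}
g\in F[t]_N,\quad v_P(g)>cN\quad\Longrightarrow\quad g\in P'.
\end{equation}
Applying this to the derivatives of $g$ shows that it is equivalent to $v_P\le v_{P'}+cN$ on $F[t]_N$. Hence $\preceq$ is transitive. It holds whenever $P\subset P'$. We write $P\approx P'$ if $P\preceq P'\preceq P$.

For a distribution $\fh$, let $P^\fh=\{g: D_\fh(g)\subset P\}$. This is the largest $\fh$-stable ideal in $P$, and it is prime \cite[3.3.2]{Di}. We have
\begin{equation}\label{mono}
P\preceq P'\quad\Longrightarrow\quad P^\fh\preceq P'^{\,\fh}.
\end{equation}
Indeed, let $D^{\le j}$ be the operators of order $\le j$. Then $D^{\le j}D_\fh\subset D_\fh D^{\le j}$. So $v_{P^\fh}(g)>cN$ gives $v_P(T(g))>cN$ for all $T\in D_\fh$, and (\ref{prec}) applies.

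We shall often use the following computation. Let $\theta_1,\dots,\theta_r\in\fg$, let $g_1,\dots,g_r\in F[t]$, and put $\Delta=\det(\theta_i(g_j))$. Modulo the ideal $(g_1,\dots,g_r)$ we have $\theta^\gamma(g^\alpha)\equiv0$ for $|\gamma|<|\alpha|$. Modulo the same ideal, the matrix $J_a=(\theta^\gamma(g^\alpha))_{|\gamma|=|\alpha|=a}$ is the $a$-th symmetric power of $(\theta_i(g_j))$, up to factorials. Therefore
\begin{equation}\label{jac}
\det J_a\equiv(\text{a nonzero rational number})\cdot(\text{a power of }\Delta).
\end{equation}
If an element $\psi$ of a $\cD$-module is killed by all $g_j$, then moving $g^\alpha$ to the right gives
\begin{equation}\label{move}
g^\alpha\theta^\gamma\psi=
\begin{cases}0,&|\gamma|<|\alpha|,\\ (-1)^{|\alpha|}\theta^\gamma(g^\alpha)\psi,&|\gamma|=|\alpha|.\end{cases}
\end{equation}

\begin{lemma}\label{l-count}
{\rm(a)} If $P\preceq P'$, then $w(P')\le w(P)$.

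{\rm(b)} If an element $\psi$ of a $\cD$-module has annihilator $P$ in $F[t]$, then $w(P)\le\delta(\cD\psi)$.
\end{lemma}

\begin{proof}
Let $r=r(P)$. Choose $\theta_1,\dots,\theta_r$ among the $\partial_i$ forming a basis of $\Omega\otimes\fg$ modulo $\fk(P)$, and choose $g_1,\dots,g_r\in P$ with $\Delta\notin P$. Let $u$ be a subset of the $t_i$ giving a transcendence basis of $\Omega$ over $F$.

(a) Let $\varphi_P(N,j)$ be the codimension of $\{v_P>j\}$ in $F[t]_N$. We show that, for fixed $c\ge1$, the number $\varphi_P(N,cN)$ lies between two positive multiples of $N^{w(P)}$. This suffices, because (\ref{prec}) gives $\varphi_{P'}(N,N)\le\varphi_P(N,(c+1)N)$.

For the lower bound take $g=\sum b_\alpha g^\alpha$ with $b_\alpha\in F[u]$ not all zero. Let $a$ be the least $|\alpha|$ with $b_\alpha\ne0$. By (\ref{jac}), some $\theta^\gamma(g)$ with $|\gamma|=a$ is not in $P$, so $v_P(g)\le a$. Letting $|\alpha|$ and $\deg b_\alpha$ range up to a small fixed multiple of $N$ gives the bound.

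For the upper bound work in the local ring $O=F[t]_P$. Let $I_j$ be the ideal of those $g\in O$ with $\theta^\gamma(g)\in PO$ for all $|\gamma|\le j$. For each $i$ there is a derivation $\kappa=\partial_i-\sum a_s\theta_s$, with $a_s\in O$, that preserves $PO$. The commutator $[\theta^\gamma,\kappa]$ is an $O$-linear combination of the $\theta^{\gamma'}$ with $|\gamma'|\le|\gamma|$. Hence $\kappa I_j\subset I_j$, and so $\partial_iI_j\subset I_{j-1}$. It follows that $I_j\cap F[t]=\{v_P>j\}$. The derivatives $\theta^\gamma$ with $|\gamma|=a$ embed $(I_{a-1}\cap F[t]_N)/(I_a\cap F[t]_N)$ linearly in a sum of copies of $B_N$; here $I_{-1}=O$. Thus $\varphi_P(N,j)\le\binom{j+r}{r}\dim_FB_N$, as required.

(b) Suppose that $\sum b_\gamma\theta^\gamma\psi=0$ with $b_\gamma\in F[u]$. Let $a$ be the largest $|\gamma|$ with $b_\gamma\neq0$, and apply all $g^\alpha$ with $|\alpha|=a$. By (\ref{move}) and (\ref{jac}), $b_\gamma\in P$ for $|\gamma|=a$, which is impossible. So the elements $u^\beta\theta^\gamma\psi$ are linearly independent over $F$, and (b) follows.
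\end{proof}

The next lemma is a zero estimate. Differentiating a polynomial along a family of subvarieties is an idea from the study of Seshadri constants \cite{EKL,HK}. The nilpotent approximation of a system of vector fields is borrowed from \cite{RS}.

\begin{lemma}\label{l-zero}
Let $\fh$ be the smallest distribution with $\fk(P)\subset\Omega\otimes\fh$. Then $P\preceq P^\fh$.
\end{lemma}

\begin{proof}
Let $\fh_1$ be the smallest $F$-subspace of $\fg$ with $\fk(P)\subset\Omega\otimes\fh_1$. We may assume $\fh_1\ne0$. Let $\Gamma_j\subset D$ be the left $F$-span of the products of at most $j$ elements of $\fh_1$. The spans of the iterated commutators of at most $j$ elements of $\fh_1$ increase strictly until they reach $\fh$. Hence $\fh\subset\Gamma_n$ and $\bigcup\Gamma_j=D_\fh$.

The graded ring $U=\bigoplus\Gamma_j/\Gamma_{j-1}$ is an $F$-algebra generated by $U_1=\fh_1$. Iterated commutators of $n+1$ elements of $U_1$ vanish in $U$. So $U_1$ generates a finite-dimensional nilpotent Lie algebra $\fn\subset U$. Moreover $(\ad\eta)^{nj+1}U_j=0$ for $\eta\in U_1$, which gives
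\begin{equation}\label{swap}
U_j\,\eta^b\subset\eta^{b-nj}U\qquad(b\ge nj).
\end{equation}

Let $g\in F[t]_N$, $g\notin P^\fh$, and let $v$ be minimal with $\Gamma_v(g)\not\subset P$. Since $v_P(g)\le v$, it suffices to prove $v\le cN$ with $c$ depending only on $P$. The rule $T\mapsto T(g)\bmod P$ defines a nonzero $F$-linear map $\Phi:U_v\to B_N$. Extend it by zero to the other degrees, and then $B$-linearly to $U_B=B\otimes_FU$. Let $\kappa\in\fk(P)\cap(B\otimes\fh_1)$. For $T\in\Gamma_{v-1}$ we have $T(g)\in P$, so $\kappa(T(g))=0$. Thus $\Phi(\kappa U_B)=0$.

Let $\fm\subset B$ be the ideal of a smooth point of the variety $\mathcal Z$ defined by $P$. Write $\kappa=\eta+\varepsilon$ with $\eta\in\fh_1$ and $\varepsilon\in\fm\otimes\fh_1$. By (\ref{swap}), for $a>n$,
$$
\eta^a=\kappa\eta^{a-1}-\varepsilon\eta^{a-1}\in\kappa U_B+\fm\,\eta^{a-1-n}U_B .
$$
Iterating gives $\eta^{(n+1)b}U_B\subset\kappa U_B+\fm^bU_B$, so that $\Phi(\eta^{(n+1)b}U)\subset\fm^b\cap B_N$. By B\'ezout's theorem this intersection is zero for $b=1+N\deg\mathcal Z$. Hence
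\begin{equation}\label{kill}
\Phi(\eta^aU)=0,\qquad a=(n+1)(1+N\deg\mathcal Z).
\end{equation}
As $F$ is algebraically closed, the smooth $F$-points are dense in $\mathcal Z$. So the vectors $\eta$ obtained in this way span $\fh_1$. Choose a basis $\eta_1,\dots,\eta_p$ among them.

The subgroups $\exp(F\eta_i)$ generate the unipotent group $\exp\fn$. By \cite[Proposition 2.2]{Bo}, this group equals a finite product $\exp(F\eta_{i_1})\cdots\exp(F\eta_{i_s})$, with a sequence of indices independent of $g$. The powers of the elements of $\fn$ span $U$, so the polynomial map $\zeta\mapsto\Phi(\exp\zeta)$ on $\fn$ is not identically zero. Here exponentials are taken in the completion of $U$ by degree.

Expanding the product of exponentials, we find a monomial $\eta_{i_1}^{a_1}\cdots\eta_{i_s}^{a_s}$ on which $\Phi$ does not vanish. Its degree is $v$. By (\ref{swap}) and (\ref{kill}),
$$
a_j<a+n(a_1+\dots+a_{j-1})\qquad(1\le j\le s).
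$$
Therefore $v\le(n+1)^sa\le cN$.
\end{proof}

\subsection{Extensions between simple objects}

Let $\cM\neq0$ be a {\it uniform} $\cD$-module, that is, any two nonzero submodules intersect nontrivially. Let $P(\cM)$ be the set of $h\in F[t]$ that have a nonzero kernel on $\cM$. The $h$-torsion of $\cM$ is a submodule, so $P(\cM)$ does not change on passing to a nonzero submodule.

Choose $\psi\neq0$ whose annihilator $P$ in $F[t]$ is maximal among the annihilators of nonzero elements; then $P$ is prime. Every element of $\cD\psi$ is killed by a power of $P$. If $h\in P(\cM)$, some nonzero element of $\cD\psi$ is therefore killed by both $P$ and $h$, and so $h\in P$. Thus $P(\cM)=P$.

A pure module representing a simple object $S$ of $\cA$ is uniform, and two such modules have isomorphic nonzero submodules. So $S$ determines a prime ideal $P(S)$, and $w(P(S))\le d$ by Lemma~\ref{l-count}(b). Applying (\ref{tors}) to $\cD\psi$ gives $P(S)\subset P(S^\dagger)$. By symmetry,
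\begin{equation}\label{dualP}
P(S^\dagger)=P(S).
\end{equation}

\begin{lemma}\label{l-ext}
If $0\to S_2\to\cM\to S_1\to0$ is a nonsplit extension of simple objects of $\cA$, then $P(S_1)\approx P(S_2)$.
\end{lemma}

\begin{proof}
Put $P_i=P(S_i)$. By duality and (\ref{dualP}) it suffices to prove $P_1\preceq P_2$. Represent $\cM$ by a pure module. Since the extension is nonsplit, this module is uniform, and $P(\cM)=P_2$. It has a pure quotient representing $S_1$. In this quotient choose $\bar\psi$ with annihilator $P_1$, and lift it to $\psi\in\cM$. There are $\mu\ge\bar\mu>0$ with
$$
\dim_F\cD_j\psi\sim\mu j^d,\qquad\dim_F\cD_j\bar\psi\sim\bar\mu j^d .
$$

Suppose that $g\in F[t]_N$, $v_{P_1}(g)>cN$ and $g\notin P_2$. Put $j=acN$. Then $v_{P_1}(g^a)>j$, and moving $g^a$ to the right shows that $g^a$ kills $\cD_j\bar\psi$. On the other hand, $g^a$ is $F$-linear and injective on $\cM$. So it embeds $\cD_j\psi$ in the kernel of the surjection $\cD_{j+aN}\psi\to\cD_{j+aN}\bar\psi$. Letting $a\to\infty$, we get
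$$
\mu\le(\mu-\bar\mu)(1+1/c)^d .
$$
This is false for large $c$, and for such $c$ condition (\ref{prec}) holds.
\end{proof}

\begin{lemma}\label{l-supp}
Let $\cM$ be pure of dimension $d$, with composition factors $S_j$ in $\cA$. If $h$ lies in all the $P(S_j)$, then $\cM$ is $h$-torsion. If $h$ lies in none of them, then every $h$-torsion subquotient of $\cM$ has dimension $<d$; in particular, $h$ is injective on $\cM$.
\end{lemma}

\begin{proof}
In the first case $\cM$ has a finite filtration in which each factor is $h$-torsion or has dimension $<d$. By (\ref{tors}) and left exactness, $\cM^\dagger$ is $h$-torsion, and hence so is $\cM^{\dagger\dagger}$. By purity $\cM$ embeds in $\cM^{\dagger\dagger}$. In the second case, an $h$-torsion subquotient of dimension $d$ would have a pure subquotient representing some $S_j$, which gives $h\in P(S_j)$.
\end{proof}

\subsection{The decomposition theorem}

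\begin{theorem}\label{th-dec}
Let $\cM$ be a finitely generated $\cD$-module, pure of dimension $d$. There are finitely many subfields $E_i\supset C$ of $F$, of ranks $q_i$, and nonzero finitely generated $D_{E_i}[t]$-submodules $W_i\subset\cM$ such that
\begin{enumerate}
\item[(i)] the map $\bigoplus_iD\otimes_{D_{E_i}}W_i\to\cM$ is injective, and its cokernel has dimension $<d$;
\item[(ii)] the ring $E_i[t]/\Ann W_i$ has Krull dimension at most $d-q_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l-ext}, $\cM$ splits in $\cA$ into summands indexed by the $\approx$-classes of the primes of its composition factors. These summands are represented by submodules, whose sum is direct by purity. So we may assume that the primes $P_1,P_2,\dots$ of the composition factors are all equivalent. We construct a single pair $E,W$.

\smallskip
{\it The field $E$.} Choose a distribution $\fh$ of maximal dimension with $P_1\preceq P_1^\fh$; the zero distribution has this property. Let $q$ be its codimension, $E$ the field annihilated by $\fh$, and $\fp_j=P_j^\fh$. By (\ref{mono}), all the $P_j$ and $\fp_j$ are equivalent.

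Let $\fh'\supset\fh$ be the distribution that Lemma~\ref{l-zero} attaches to $\fp_j$. Then
$$
P_1\preceq\fp_j\preceq\fp_j^{\fh'}=P_j^{\fh'}\preceq P_1^{\fh'},
$$
so $\fh'=\fh$ by maximality. Hence $\fk(\fp_j)$ is spanned by $\fh$, and $r(\fp_j)=q$. By Lemma~\ref{l-count}, all the rings $F[t]/\fp_j$ have the same dimension
\begin{equation}\label{dim}
w(P_1)-q\le d-q .
\end{equation}

The reduced echelon basis of the $\fh$-stable space $\fp_j$ is annihilated by $\fh$. So $\fp_j$ is generated by $\fp_j\cap E[t]$, and is therefore stable under $\fh_E$. Since $\fk(\fp_j)$ is spanned by $\fh$, it follows that $\fh_E=\fh$. Thus $E$ has rank $q$.

Choose $f_1,\dots,f_q\in E$ and $\theta_1,\dots,\theta_q\in\fg$ with $\theta_a(f_b)=\delta_{ab}$. For $\eta\in\fh$ the commutator $[\theta_a,\eta]$ annihilates all $f_b$, so it lies in $\fh$. Hence $\theta_a(E)\subset E$.

\smallskip
{\it The module $W$.} Let $\fp$ run over the distinct ideals among the $\fp_j$. They have equal dimension, so none contains another. Since $r(\fp)=q$, there are $g_{\fp,1},\dots,g_{\fp,q}\in\fp\cap E[t]$ with $\det(\theta_a(g_{\fp,b}))\notin\fp$. Choose $h_\fp\in E[t]\setminus\fp$ lying in the squares of all the other ideals, and put
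$$
g_b=\sum_\fp h_\fp\,g_{\fp,b},\qquad\Delta=\det(\theta_a(g_b))\in E[t].
$$
Then each $g_b$ lies in every $\fp$, and $\Delta$ lies in none. As $P_j\cap E[t]\subset\fp_j$, the element $\Delta$ lies in no $P_j$. By Lemma~\ref{l-supp}, every element of $\cM$ is killed by a power of the ideal $(g_1,\dots,g_q)$, and $\Delta$ is injective on $\cM$. Put
$$
W=\{\psi\in\cM: g_1\psi=\dots=g_q\psi=0\}.
$$
This is a nonzero $D_E[t]$-submodule, because the $g_b$ are central in $D_E[t]$.

\smallskip
{\it Proof of} (i). We follow the proof of Kashiwara's lemma \cite[\S1.6]{HTT}. Suppose that $\sum_{|\gamma|\le a}\theta^\gamma\psi_\gamma=0$ with $\psi_\gamma\in W$, and apply all $g^\alpha$ with $|\alpha|=a$. By (\ref{move}) and (\ref{jac}), the $\psi_\gamma$ with $|\gamma|=a$ are killed by a power of $\Delta$, so they vanish. Thus $D\otimes_{D_E}W\to\cM$ is injective. Its image $DW$ is a $\cD$-submodule.

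Now let $\psi\in\cM$ be killed by $(g_1,\dots,g_q)^{a+1}$. Then $g^\alpha\psi\in W$ for $|\alpha|=a$. Using the adjugate of $J_a$, we find an exponent $s$ and elements $\psi_\gamma\in W$ such that
$$
\Delta^s\psi-\sum_{|\gamma|=a}\theta^\gamma\psi_\gamma
$$
is killed by $(g_1,\dots,g_q)^a$. By induction on $a$, a power of $\Delta$ maps $\psi$ into $DW$. So $\cM/DW$ is $\Delta$-torsion, and it has dimension $<d$ by Lemma~\ref{l-supp}.

\smallskip
{\it Proof of} (ii). Since $D$ is free over $D_E$ and $\cM$ is noetherian, $W$ is finitely generated over $D_E[t]$. Each element of $E[t]\cap\bigcap\fp_j$ is central in this ring and, by Lemma~\ref{l-supp}, locally nilpotent on $W$. It is therefore nilpotent on $W$. Now (ii) follows from (\ref{dim}).
\end{proof}

Localization gives the corresponding statement for rational symmetries of an arbitrary system.

\begin{theorem}\label{th-rat}
Let $V\neq0$ be a $\Lambda_d$-module of finite dimension over $K_d$, with commuting endomorphisms $R_1,\dots,R_k$. Then
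$$
V=\bigoplus_i\Lambda_d\otimes_{D_{E_i}}W_i,
$$
where the $W_i\subset V$ are nonzero $D_{E_i}[t]$-submodules that satisfy {\rm(ii)}. If $k>d$ and $R_1,\dots,R_k$ are algebraically independent over $C$, then some $q_i$ is positive.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th-dec} to the module of Lemma~\ref{l-lattice} and localize. If all $q_i$ vanish, then all $E_i$ equal $C$. For $k>d$, condition (ii) then gives a nonzero polynomial in $C[t]$ killing each $W_i$, and the product of these polynomials kills $V$.
\end{proof}

\subsection{Proofs of the Burchnall--Chaundy theorems}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Apply Theorem~\ref{th-rat} to $V_H$, with $d=n-1$ and $k=n$. Take $i$ with $q_i>0$ and a nonconstant $f\in E_i$. The $i$-th summand is $\Lambda\otimes_{D_f}W$, where $W=D_f\otimes_{D_{E_i}}W_i$. This summand is finitely generated and $\Lambda$ is flat over $D_f$, so $W$ may be replaced by a finitely generated submodule. Thus the summand has the parameter $f$. The converse was proved in Section~\ref{s-ex}.
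\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cond}]
Suppose that the conclusion fails. By Theorem~\ref{th-main}, $V_H$ has a nonzero direct summand $\Lambda\otimes_{D_f}W$. The module $W$ is $D_f$-torsion, since otherwise $\Lambda$ would embed in $V_H$. The module $D\otimes_{D_f}W$ is filtered by degree in $\theta$ with factors isomorphic to $W$, so it is $D_f$-torsion too. Let $M'$ be the intersection of its image in $V_H$ with $M_H$. Then $M'$ is a nonzero $D$-submodule of $M_H$, and it is $D_f$-torsion.

(a) Take nonzero $\psi\in M'$ and $T\in D_f$ with $T\psi=0$. The module $D\psi$ has dimension $n-1$, and both $\sigma(T)$ and $\sigma(H)$ vanish on its characteristic variety. So these symbols have a common irreducible factor. Being a factor of $\sigma(T)$, it is a polynomial in the symbols of $\fh_{E_f}$. Hence it is the symbol of an element of $D_f$, contrary to (a).

(b) The summand is now all of $V_H$. Hence $M_H/M'$ is a finitely generated torsion module over $F[\partial_1,\dots,\partial_{n-1}]$, and it has dimension $<n-1$. Since $H\notin D_f$ and the degree in $\theta$ is additive, $D_f\cap DH=0$. Thus $M_H$ contains a free $D_f$-module of rank one. This module meets $M'$ trivially, so $M_H/M'$ has dimension at least $n-1$, a contradiction.

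Finally, if $\sigma(H)$ is irreducible, then the graded ring $F[\xi]/(\sigma(H))$ is a domain. So every proper quotient of $M_H$ has dimension $<n-1$, and $V_H$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-two}]
Apply Theorem~\ref{th-dec} to $M_H$, with $d=1$ and $k=2$. The cokernel in (i) has finite dimension over $F$, so its annihilator in $F[t]$ is nonzero. This ideal is $\fg$-stable, so its reduced echelon basis lies in $C[t]$. Hence there is a nonzero $h\in C[t]$ with
$$
hM_H\subset\bigoplus_iD\otimes_{D_{E_i}}W_i .
$$
By assumption $C[t]$ acts faithfully on $M_H$. It therefore acts faithfully on this sum, and so on some $W_i$. By (ii) we get $q_i=1$. Then $D_{E_i}=F[\eta]$ for a nonzero $\eta\in\fg$, and $W_i$ is finitely generated over $F[\eta]$, again by (ii). As $D\otimes W_i$ has dimension $1$, the module $W_i$ is torsion. So it has finite dimension over $F$.

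Since $h$ is not nilpotent on $W_i$, Fitting's lemma gives a nonzero $F[\eta]$-summand $W$ of $W_i$ on which $h$ is bijective. The composite
$$
D\otimes W\hookrightarrow M_H\xrightarrow{\ h\ }\bigoplus_iD\otimes W_i\longrightarrow D\otimes W
$$
is bijective, so $D\otimes W$ is a direct summand of $M_H$. By the cyclic vector theorem, $W\cong F[\eta]/F[\eta]G$ for some $G$. Thus $D\otimes W\cong D/DG$, and every nonconstant element of $E_i$ is a parameter of $G$. The converse was proved in Section~\ref{s-ex}.

Now let $m\ge2$ and let $\sigma(H)$ have no multiple factors. Represent a nonzero idempotent endomorphism of $M_H$ by an operator $L$ of least order. Then $\sigma(H)$ does not divide $\sigma(L)$, so it does not divide $\sigma(L)^2$. Since $L^2-L\in DH$, the operator $L$ has order zero, and $L=1$. So a nonzero summand $D/DG$ would be all of $M_H$. But its characteristic variety is one line, while that of $M_H$ consists of $m$ lines.
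\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ore}]
Apply Theorem~\ref{th-rat} with $d=n$ to $V=K_n$, on which the $R_i$ act by right multiplication. There is a single summand, $K_n=K_n\otimes_{D_E}W$. Take a nonzero $T\in W$; then $TR_i\in W$. Two $D_E$-independent elements of $W$ would be $K_n$-independent by flatness, which is impossible. Hence $A_iTR_i=B_iT$ for some $A_i,B_i\in D_E$ with $A_i\ne0$. So the elements $R_i'=TR_iT^{-1}=A_i^{-1}B_i$ commute with $E$. If $g\in E[t]$ kills $W$, then $g(R_1',\dots,R_k')\,T=0$. The bound on the transcendence degree now follows from (ii).

Let $n=1$ and let $R_1,R_2$ be algebraically independent over $C$. Work first over the algebraic closure $\bar F$, over whose constants they remain independent. Then $q=1$ and $D_E=\bar F$, so $TR_i=\lambda_iT$ with $\lambda_i\in\bar F$. Comparison of leading terms shows that $R_i$ has order zero and leading coefficient $\lambda_i$. Hence $\lambda_i\in F$. We have $\bar F(\partial)=\bar F\otimes_FF(\partial)$, so we can write $T=\sum b_jT_j$ with $T_j\in F(\partial)$ and $b_j\in\bar F$ linearly independent over $F$. Then $T_jR_i=\lambda_iT_j$ for all $i$ and $j$, and any nonzero $T_j$ gives the required conjugation.
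\end{proof}

\section{Conclusion}

Theorems~\ref{th-dec} and \ref{th-rat} apply to overdetermined and matrix systems as well as to a single equation. They also explain why no exceptions occur for algebraic coefficients. In that case a subfield of rank $q$ has transcendence degree $q$ over $C$, so (ii) shows that any $d+1$ commuting symmetries are dependent. For $V=K_n$ this is the bound of \cite{Ba}.

Two problems remain open. First, let $n\ge3$ and let $V_H$ be decomposable. Theorem~\ref{th-main} gives a necessary condition for the existence of $n$ independent commuting {\it differential} symmetries, but we have no exact criterion of the kind given by Theorem~\ref{th-two}. Example~3 shows one way in which such symmetries arise. Second, our proof gives no bound on the degree of the relation. In the situation of Theorem~\ref{th-cond} it would be interesting to bound this degree in terms of the orders of $H$ and of the numerators and denominators of the symmetries.

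\begin{thebibliography}{99}

\bibitem{Ba} V.~Bavula, {\it Gelfand--Kirillov dimension of commutative subalgebras of simple infinite dimensional algebras and their quotient division algebras}, arXiv:math/0401263.

\bibitem{Bo} A.~Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{BC} J.L.~Burchnall, T.W.~Chaundy, {\it Commutative ordinary differential operators}, Proc. London Math. Soc. (2) {\bf 21} (1923), 420--440.

\bibitem{CHIY} W.R.~Casper, E.~Horozov, P.~Iliev, M.~Yakimov, {\it A Burchnall--Chaundy--Krichever theory for fractional differential operators}, arXiv:2108.12010.

\bibitem{Di} J.~Dixmier, {\it Enveloping Algebras}, North-Holland, 1977.

\bibitem{DKN} B.A.~Dubrovin, I.M.~Krichever, S.P.~Novikov, {\it The Schr\"odinger equation in a periodic field and Riemann surfaces}, Dokl. Akad. Nauk SSSR {\bf 229} (1976), 15--18.

\bibitem{EKL} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, {\it Local positivity of ample line bundles}, J. Differential Geom. {\bf 42} (1995), 193--219.

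\bibitem{Go} K.R.~Goodearl, {\it Centralizers in differential, pseudo-differential, and fractional differential operator rings}, Rocky Mountain J. Math. {\bf 13} (1983), 573--618.

\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, {\it $D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{HK} J.-M.~Hwang, J.~Keum, {\it Seshadri-exceptional foliations}, Math. Ann. {\bf 325} (2003), 287--297.

\bibitem{KP} A.~Kasman, E.~Previato, {\it Commutative partial differential operators}, arXiv:math/9907097.

\bibitem{Kr} I.M.~Krichever, {\it Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys {\bf 32}:6 (1977), 185--213.

\bibitem{KOZ} H.~Kurke, D.~Osipov, A.~Zheglov, {\it Commuting differential operators and higher-dimensional algebraic varieties}, Selecta Math. {\bf 20} (2014), 1159--1195.

\bibitem{RSW} R.~Resco, L.W.~Small, A.R.~Wadsworth, {\it Tensor products of division rings and finite generation of subfields}, Proc. Amer. Math. Soc. {\bf 77} (1979), 7--10.

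\bibitem{RS} L.P.~Rothschild, E.M.~Stein, {\it Hypoelliptic differential operators and nilpotent groups}, Acta Math. {\bf 137} (1976), 247--320.

\bibitem{Ts} S.P.~Tsarev, {\it Factorization of linear partial differential operators and Darboux integrability of nonlinear PDEs}, arXiv:cs/9811002.

\bibitem{TS} S.P.~Tsarev, V.A.~Stepanenko, {\it On weakly commutative triples of partial differential operators}, arXiv:1710.09558.

\end{thebibliography}

\end{document}
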